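# Crowns and sunflowers: a short proof that nowhere crownful classes are uniformly quasi-wide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreutzer and Tazari proved that a class of digraphs is nowhere crownful if and only if it is uniformly quasi-wide. We derive the hard direction from one lemma: if a crown is excluded as a shallow minor, then the in-neighbourhoods of many disjoint shallow trees contain a large sunflower. The proof of the lemma consists of a maximal choice, a union bound and one use of Ramsey's theorem for graphs. It also gives a polynomial threshold in place of a tower of exponentials, and the optimal number of deleted vertices.

## 1. The theorem

Digraphs are finite and paths are directed. The *$d$-ball* of a vertex $u$ is the set of vertices that have a path of length at most $d$ **to** $u$. A set of vertices is *$d$-scattered* if the $d$-balls of its elements are pairwise disjoint.

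A class $\mathcal C$ of digraphs is *uniformly quasi-wide* if there are functions $s$ and $N$ with the following property. For all $d,m\ge0$, all $G\in\mathcal C$ and all $W\subseteq V(G)$ with $|W|>N(d,m)$, there are $S\subseteq V(G)$ and $U\subseteq W\setminus S$ such that $|S|\le s(d)$, $|U|=m$, and $U$ is $d$-scattered in $G-S$.

The *$q$-crown* has vertices $w_1,\dots,w_q$ and, for each pair $i<j$, a further vertex $x_{ij}$ with arcs to $w_i$ and $w_j$. For crowns, the definition of a shallow directed minor in [10] reads as follows. A *depth-$r$ model* of the $q$-crown in $G$ consists of pairwise disjoint subgraphs $X_i$ ($1\le i\le q$) and $Y_{ij}$ ($1\le i<j\le q$), called *branch sets*, and vertices $w_i\in X_i$ and $x_{ij}\in Y_{ij}$, such that:

- for $k\in\{i,j\}$ there is an arc from $Y_{ij}$ to $X_k$ whose tail is reachable from $x_{ij}$ in $Y_{ij}$ and whose head reaches $w_k$ in $X_k$;
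- paths within branch sets have length at most $r$.

The length bound may be imposed on all paths or only on the connecting ones. Our proofs hold under both readings.

The class $\mathcal C$ is *nowhere crownful* if for every $r$ there is a $q$ such that no member of $\mathcal C$ has a depth-$r$ model of the $q$-crown.

**Theorem 1** (Kreutzer and Tazari [10, Theorem 4.3]). *A class of digraphs is nowhere crownful if and only if it is uniformly quasi-wide.*

### Previous work

The undirected analogue is due to Nešetřil and Ossona de Mendez [11]. For undirected graphs, Kreutzer, Rabinovich and Siebertz [9] showed that $N$ can be taken polynomial in $m$. Pilipczuk, Siebertz and Toruńczyk [12] gave explicit polynomials, and Filtser, Le, Mählmann, Pilipczuk and Pilipczuk [6] recently simplified their argument.

Kreutzer and Tazari point out that the proof in [11] does not carry over to digraphs. One cannot simply contract directed balls. A vertex that reaches two centres may lie inside one of the balls, on a path that other parts of the crown need.

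Their proof is the only proof of Theorem 1 that I know of. Its hard direction takes seven lemmas [10, Lemmas 4.6–4.12]. It tracks the conflicts just described in "controlled bipartite graphs", which carry bases, levels and edge labels. It then removes them by nested Ramsey arguments, with separate cases for "red" and "yellow" connections. If the $q_r$-crown is excluded at depth $r$, the proof gives $s(d)=\sum_{r<d}\binom{q_r}{2}$, and its $N(d,m)$ is a tower of exponentials in $m$.

Later work [8] obtained a polynomial relation between domination and packing numbers, under the additional assumption of directed bounded expansion.

### What is new

We replace those seven lemmas by one short lemma and its iteration. The proof needs no levels, labels or connection types, because a single condition, (2) below, rules out all the conflicts at once. We obtain the following stronger form of the hard direction.

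**Theorem 2.** *Let $d\ge1$, $q\ge3$ and $m\ge2$. Put*
$$t=\binom q2,\qquad f(z)=q\bigl((2d+1)\,z^{3(q-1)}\bigr)^{t},$$
*and write $f^{(k)}$ for the $k$-fold iterate of $f$. Suppose that $G$ has no depth-$(d-1)$ model of the $q$-crown, and let $W\subseteq V(G)$ with $|W|\ge f^{(d)}(m)$. Then there are a set $S$ with $|S|<t$ and an $m$-element set $U\subseteq W\setminus S$ that is $d$-scattered in $G-S$.*

The threshold $f^{(d)}(m)$ is a polynomial in $m$ of degree $(3(q-1)t)^d$. The bound $|S|\le t-1$ is best possible (Section 5). To my knowledge, both bounds are new for digraphs.

The individual techniques are classical. Growing the radius step by step while deleting popular vertices goes back to [7, 2] and is also the outline of [10, 11]. Our choice of $S$ is the usual choice of a kernel in sunflower arguments [4, 1]. The sampling step is the first-moment argument for free sets of set mappings [3, 13]. A free-set statement also appears in [10, Lemma 4.10], where it is proved with Ramsey's theorem.

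The only result we use without proof is Ramsey's theorem with the Erdős–Szekeres bound [5]: every graph on at least $\binom{q+m-2}{q-1}$ vertices has a clique of size $q$ or an independent set of size $m$. Note that
$$\binom{q+m-2}{q-1}=\prod_{i=1}^{q-1}\frac{m-1+i}{i}\le m^{q-1}.$$

## 2. The sunflower lemma

An *$r$-tree* is a subgraph of $G$ that is a rooted tree of height at most $r$, with all arcs directed towards the root. In set operations we identify a tree with its vertex set. We write $\partial T$ for the set of vertices **outside** $T$ that have an arc of $G$ into $T$.

We build crowns in just one way, which is immediate from the definition:

> $(*)$ Let $T_1,\dots,T_q$ be disjoint $r$-trees. Let $x_{ij}$ ($i<j$) be distinct vertices outside all of them, with $x_{ij}\in\partial T_i\cap\partial T_j$. Then the trees and the singletons $\{x_{ij}\}$ form a depth-$r$ model of the $q$-crown.

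**Lemma 3.** *Let $r\ge0$, $q\ge3$ and $m\ge2$. Put $t=\binom q2$, $R=m^{q-1}$ and $K=(2r+3)R^3$. Suppose that $G$ has no depth-$r$ model of the $q$-crown, and let $\mathcal T$ be a family of at least $qK^t$ disjoint $r$-trees.*

*Then there are a set $S$ with $|S|<t$ and $m$ trees $T\in\mathcal T$, each with $S\subseteq\partial T$, whose **petals***
$$P(T)=(T\cup\partial T)\setminus S$$
*are pairwise disjoint.*

**Proof.**

*Step 1: choose $S$.* Let $S$ be maximal under inclusion such that $|S|\le t$ and at least $qK^{t-|S|}$ trees $T\in\mathcal T$ satisfy $S\subseteq\partial T$. The empty set qualifies, so $S$ exists. If $|S|=t$, then $S$ and $q$ of these trees form a crown model by $(*)$. Hence $|S|<t$.

Keep exactly $n=qK^{t-|S|}$ trees with $S\subseteq\partial T$, and discard all others. Each remaining tree is contained in its petal. By maximality, a vertex outside $S$ lies in $\partial T$ for fewer than $n/K$ remaining trees $T$. It also lies in at most one tree. Since $n/K$ is an integer,
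$$\text{every vertex lies in the petals of at most } n/K \text{ of the } n \text{ trees.}\tag{1}$$

*Step 2: sample.* Consider each unordered pair of distinct trees $T,T'$ whose petals meet. Fix a *source* $x\in P(T)\cap P(T')$. Fix a path from $x$ to the root of $T$ that, after its first vertex, is a path of $T$, and fix such a path for $T'$ too. (A path is trivial if $x$ is that root.) The *fork* $F(T,T')$ is the set of vertices on these two paths. For all other pairs, including $T=T'$, let $F(T,T')$ consist of the roots alone. Every fork contains the roots of its trees and has at most $2r+3$ vertices.

Draw $T_1,\dots,T_R$ independently and uniformly from the $n$ trees, and write $F_{ij}=F(T_i,T_j)$. Let $i,j,k$ be distinct indices. Given $T_i$ and $T_j$, the probability that $P(T_k)$ meets $F_{ij}$ is at most $(2r+3)/K=R^{-3}$, by (1). There are fewer than $R^3$ such triples, so some outcome satisfies
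$$F_{ij}\cap P(T_k)=\emptyset\qquad\text{for all distinct } i,j,k.\tag{2}$$
Fix this outcome. Its trees are distinct: if $T_i=T_k$ with $i\neq k$, then their root violates (2) for any third index $j$, and one exists as $R\ge4$.

*Step 3: apply Ramsey's theorem.* Among the $R$ petals $P(T_i)$, either $m$ are pairwise disjoint or $q$ pairwise intersect. In the first case we are done. So suppose that $P(T_1),\dots,P(T_q)$ pairwise intersect, and consider only the indices $1,\dots,q$. Let $x_{ij}$ be the source of $F_{ij}$.

**The source $x_{ij}$ lies in no other fork $F_{k\ell}$.** Indeed, if $\{k,\ell\}\ne\{i,j\}$, then one of $i,j$, say $i$, is outside $\{k,\ell\}$. We have $x_{ij}\in P(T_i)$, and $P(T_i)$ misses $F_{k\ell}$ by (2).

Hence the sources are distinct. No source is a root, because each root lies in at least $q-1\ge2$ forks. For each $i$, take the fixed paths from the sources $x_{ij}$ ($j\ne i$) to the root of $T_i$. Remove the first vertex of each, and let $T_i'$ be the union of what remains.

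Then $T_i'$ is a subtree of $T_i$ containing its root, so $T_1',\dots,T_q'$ are disjoint $r$-trees. They contain no source, since each source was on only its own two paths and was removed from both. Finally, $x_{ij}$ has arcs into $T_i'$ and $T_j'$. By $(*)$ we have a depth-$r$ model of the $q$-crown, a contradiction. ∎

## 3. Proof of Theorem 2

We apply the lemma to balls. The resulting petals are the balls of the next radius.

Precisely, for $r=0,\dots,d$ we find sets $S_r$ and $U_r\subseteq W\setminus S_r$, with $|S_r|<t$ and $|U_r|=f^{(d-r)}(m)$, such that:

> the $r$-balls $B_r(u)$ in $G-S_r$, for $u\in U_r$, are pairwise disjoint, and each satisfies $S_r\subseteq\partial B_r(u)$.

Here $\partial$ is always taken in $G$. The sets $S_d$ and $U_d$ then prove the theorem.

For $r=0$, take $S_0=\emptyset$ and any $U_0\subseteq W$ of the required size.

Now let $r<d$. Each ball $B_r(u)$ is spanned by a tree of shortest paths to $u$ in $G-S_r$, which is a $(d-1)$-tree. Apply Lemma 3 to these trees in $G$, with depth $d-1$ and with $f^{(d-r-1)}(m)\ge 2$ in place of $m$. We obtain $S_{r+1}$ and $U_{r+1}\subseteq U_r$ of the required sizes. For $u\in U_{r+1}$ we have $S_{r+1}\subseteq\partial B_r(u)$, and the petals
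$$\bigl(B_r(u)\cup\partial B_r(u)\bigr)\setminus S_{r+1}$$
are pairwise disjoint.

A vertex of $S_r\setminus S_{r+1}$ would lie in all these petals, so $S_r\subseteq S_{r+1}$. Let $u\in U_{r+1}$. As $S_{r+1}$ contains $S_r$ and misses $B_r(u)$, the $r$-ball of $u$ in $G-S_{r+1}$ is still $B_r(u)$. Its $(r+1)$-ball in $G-S_{r+1}$ is therefore exactly its petal. Every vertex of $S_{r+1}$ lies outside this petal and has an arc into it. This completes the induction. ∎

## 4. Proof of Theorem 1

**Nowhere crownful implies uniformly quasi-wide.** Every set is $0$-scattered, so take $s(0)=0$ and $N(0,m)=m$. For $d\ge1$, choose $q$ such that no member of $\mathcal C$ has a depth-$(d-1)$ model of the $q$-crown. Larger crowns contain smaller ones, so we may assume $q\ge3$. By Theorem 2 we can take
$$s(d)=\binom q2-1,\qquad N(d,m)=f^{(d)}(\max\{m,2\}).$$
These functions are computable whenever $q$ is a computable function of $d$.

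**Uniformly quasi-wide implies nowhere crownful.** This is the easy direction, and we argue essentially as in [10]. Given $r$, put $\sigma=s(2r+1)$ and $q=N(2r+1,\sigma+2)+1$. Suppose that some $G\in\mathcal C$ has a depth-$r$ model of the $q$-crown, with notation as in Section 1. There are a set $S$ with $|S|\le\sigma$ and a set $U\subseteq\{w_1,\dots,w_q\}$ of size $\sigma+2$ that is $(2r+1)$-scattered in $G-S$.

Mark the index $i$ if $S$ meets $X_i$ or some $Y_{ij}$ with $j>i$. The branch sets are disjoint, so at most $\sigma$ indices are marked. Choose unmarked indices $i<j$ with $w_i,w_j\in U$. Then $S$ misses $X_i$, $X_j$ and $Y_{ij}$. So in $G-S$ the vertex $x_{ij}$ reaches both $w_i$ and $w_j$ by paths of length at most $2r+1$, a contradiction. ∎

## 5. Sharpness

**The number of deleted vertices is optimal.** Let $q\ge3$ and $t=\binom q2$. Let $G$ consist of a set $A$ of $t-1$ vertices, an arbitrarily large set $W$, and all arcs from $A$ to $W$. Then $G$ has no model of the $q$-crown at any depth, because each of the $t$ disjoint branch sets $Y_{ij}$ would contain a vertex of $A$. If $|S|<t-1$, some vertex of $A$ survives in $G-S$ and lies in the $1$-ball of every vertex of $W\setminus S$. So the bound on $|S|$ in Theorem 2 cannot be lowered for any $d\ge1$ and $m\ge2$, whatever the threshold.

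**The theorem contains Ramsey's theorem.** Let $H$ be an undirected graph on $W$ with no clique of size $q$. Form $G$ by replacing each edge with a new vertex that has arcs to its two ends. Then $G$ has no depth-$0$ model of the $q$-crown. If $U\subseteq W$ is $1$-scattered in $G-S$, then $S$ contains the new vertex of every edge of $H[U]$. Hence $H$ has an independent set of size at least $|U|-|S|$. Thus the case $d=1$ already implies Ramsey's theorem for graphs, the one outside result that our proof uses.
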